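\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathrm{S}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Rigidity of very weak solutions of the 2-Hessian equation with H\"older continuous gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension $n\ge3$, a very weak solution of $\sigma_2(D^2u)=f>0$ of class $C^{1,\alpha}$, $\alpha>2/3$, is smooth as soon as it is close to a smooth solution. Neither convexity nor admissibility is assumed. On the torus and on the sphere, for constant $f\ge0$, we determine all solutions of this class without any closeness assumption.
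\end{abstract}

\section{Introduction}

For a symmetric $n\times n$ matrix $A$, let $\sigma_2(A)=\frac12((\tr A)^2-|A|^2)$ be the second elementary symmetric function of its eigenvalues. The \emph{$2$-Hessian equation} on an open set $\Omega\subset\R^n$ is
\begin{equation}\label{eq:main}
\sigma_2(D^2u)=f.
\end{equation}
The set $\{\sigma_2>0\}$ consists of two opposite convex cones, and a function is called \emph{admissible} if its Hessian stays in the one containing the identity. The theory of classical and viscosity solutions is built on this condition; we refer to \cite{CNS,TW}, and to \cite{CZZ} for the current state of interior regularity.

There is another notion of solution, which does not involve admissibility. For smooth functions,
\begin{equation}\label{eq:weak}
\sigma_2(D^2u)=\cR(\nabla u\otimes\nabla u),\qquad\text{where}\quad \cR h:=\tfrac12(\Div\Div h-\Delta\tr h).
\end{equation}
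The right-hand side is a distribution whenever $u$ is Lipschitz, and $u$ is called a \emph{very weak solution} of \eqref{eq:main} if this distribution equals $f$.

For small $\alpha>0$, convex integration produces an abundance of irregular very weak solutions of class $C^{1,\alpha}$. In the plane this was discovered by Lewicka and Pakzad \cite{LP}, and Cao, Hirsch and Inauen \cite{CHI} reached every $\alpha<1/3$. In arbitrary dimension, Li and Qiu \cite{LQ} obtained such solutions for $\alpha<1/(1+n+n^2)$, and Dinew and Myga \cite{DM} for $\alpha<1/(1+2n)$.

In the plane the behavior changes for $\alpha>2/3$, as it does for isometric immersions by the work of Borisov (see \cite{CDS}). The following result is an instance of this.

\begin{theorem}[\cite{LP}, Theorem 1.3; \cite{DP}, Theorem 2]\label{thm:LP}
Let $\alpha>2/3$ and let $u\in C^{1,\alpha}_{loc}(\R^2)$ be a very weak solution of $\sigma_2(D^2u)=0$. Then every point either has a neighborhood on which $u$ is affine, or lies on a line along which $\nabla u$ is constant.
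\end{theorem}

For non-negative right-hand sides in the plane, see Pakzad \cite{Pak}. The planar proofs use the Brouwer degree of $\nabla u$, whose Jacobian is $\sigma_2(D^2u)$. For $n\ge3$ the equation prescribes only a sum of $2\times2$ minors, and this tool is lost. Li and Qiu \cite{LQ} asked whether, for $\alpha$ close to $1$, very weak solutions of class $C^{1,\alpha}$ must be viscosity solutions. To our knowledge, no rigidity result was available for $n\ge3$ and any $\alpha<1$.

Our main result gives a positive answer in the interior, for all $\alpha>2/3$, in the vicinity of any smooth solution. Throughout, $n\ge3$ and $2/3<\alpha\le1$, $B_r$ is the ball of radius $r$ centered at the origin, and $[\,\cdot\,]_\alpha$ is the H\"older semi-norm.

\begin{maintheorem}\label{main:local}
For every $\Lambda\ge1$ there exists $\varepsilon=\varepsilon(n,\Lambda)>0$ with the following property. Let $v\in C^\infty(\overline{B_1})$ satisfy $\|D^2v\|_{C^3}\le\Lambda$ and $f:=\sigma_2(D^2v)\ge1/\Lambda$. If $u\in C^{1,\alpha}(\overline{B_1})$ is a very weak solution of \eqref{eq:main} and
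\[
\|\nabla u-\nabla v\|_{L^\infty(B_1)}\le\frac{\varepsilon}{\log^2(2+[\nabla u]_\alpha)},
\]
then $u\in C^\infty(B_{1/2})$. In particular, $u$ or $-u$ is a classical admissible solution in $B_{1/2}$.
\end{maintheorem}

The statement resembles Savin's theorem on small perturbations \cite{Sav}, but there $u$ is a viscosity solution from the start, while here no comparison principle is available. Since the H\"older semi-norm enters only through its logarithm, the theorem can be applied at small scales. It then shows that information at a single point is enough.

\begin{corollary}\label{cor:point}
Let $f\in C^\infty(\Omega)$ be positive and let $u\in C^{1,\alpha}_{loc}(\Omega)$ be a very weak solution of \eqref{eq:main}. Assume that for some $x_0\in\Omega$, $\gamma>0$ and some symmetric matrix $A$,
\[
\nabla u(x)=\nabla u(x_0)+A(x-x_0)+O(|x-x_0|^{1+\gamma})\quad\text{as }x\to x_0.
\]
Then $u$ is smooth in a neighborhood of $x_0$.
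\end{corollary}

In two settings without boundary, closeness is not needed. We call a function on $\R^n$ \emph{periodic} if it is invariant under a lattice of full rank.

\begin{maintheorem}\label{main:torus}
Let $A$ be a symmetric matrix and let $z\in C^{1,\alpha}(\R^n)$ be periodic. If $u(x)=\frac12\ip{Ax}{x}+z(x)$ is a very weak solution of $\sigma_2(D^2u)=\kappa$ for a constant $\kappa\ge0$, then either $z$ is constant, or $\kappa=0$ and $u$ depends only on $\ip{x}{\nu}$ for some unit vector $\nu$.
\end{maintheorem}

On the unit sphere $(\sph,g)$ of $\R^{n+1}$, the corresponding operator is $\sigma_2(\nabla^2u+ug)$. For the support function of a smooth convex body it is proportional to the density of the second area measure. Its integral against a smooth function extends to all Lipschitz functions $u$ (see \cite{CKP} and Section \ref{sec:sphere}), so very weak solutions are defined in this case too.

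\begin{maintheorem}\label{main:sphere}
Let $u\in C^{1,\alpha}(\sph)$ be a very weak solution of $\sigma_2(\nabla^2u+ug)=\kappa$ for a constant $\kappa\ge0$. Then $u$ is the sum of a constant and the restriction of a linear function.
\end{maintheorem}

For support functions and $\kappa>0$, this is a case of the Aleksandrov--Fenchel--Jessen theorem \cite[Chapter 8]{Sch}.

Some regularity of the gradient is necessary in all three theorems. The Lipschitz function $\frac12|x|^2+(r^2-|x|^2)_+$ has gradient $\pm x$, so it solves the same equation as $\frac12|x|^2$. The perturbation is arbitrarily small and can be repeated periodically. On the sphere, $|1+\ell|$ is a solution for every linear function $\ell$.

We do not answer the question of Li and Qiu in full: for a solution on a domain which is not close to a smooth one, it remains open. We also do not know whether the exponent $2/3$ is optimal.

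Let us outline the argument. If $z$ is the difference of $u$ and a smooth solution, we regard $\nabla z\otimes\nabla z$ as an infinitesimal change of the Euclidean metric. The equation prescribes its linearized scalar curvature. The remaining part of its curvature enters the second variation of the Einstein--Hilbert functional with a definite sign. We evaluate this second variation by testing the equation with $|\nabla z|^2$ and $z$. Such tests are legitimate for $\alpha>2/3$ by the commutator estimate of Constantin, E and Titi \cite{CET}, which is used in the same way in \cite{CDS,LP}. The main point is that, after a correction linear in $z$, all terms that we cannot control cancel, and what is left is a definite quadratic form in $\nabla z$ (Lemma \ref{lem:symbol}). This proves Theorem \ref{main:torus}. A localized version gives a Caccioppoli inequality, from which Theorem \ref{main:local} follows by iteration.

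\section{Notations and background}

\subsection{Notations}

We write $A:A_1=\tr(AA_1)$ for symmetric matrices, and set
\[
T(A)=(\tr A)I-A,\qquad N(A)=T(A)A,\qquad S(A)=\sigma_2(A)I-N(A).
\]
Then $\tr N(A)=2\sigma_2(A)$ and $\sigma_2(A+A_1)=\sigma_2(A)+T(A):A_1+\sigma_2(A_1)$. For $w\in C^3$, the field $T(D^2w)$ is divergence free.

Given $\xi\ne0$, let $\nu=\xi/|\xi|$, let $\Pi$ be the orthogonal projection onto $\xi^\perp$, and put
\[
A'=\Pi A\Pi,\qquad A^\circ=A'-\frac{\tr A'}{n-1}\Pi,\qquad b=\frac{n-2}{n-1}.
\]
Let $\tau=\tr A'=\ip{T(A)\nu}{\nu}$. Expanding $\sigma_2(A)$ in an orthonormal basis containing $\nu$, we find
\begin{equation}\label{eq:block}
\tau\tr A=\sigma_2(A)+|\Pi A\nu|^2+\tfrac12|A^\circ|^2+\left(1-\tfrac b2\right)\tau^2.
\end{equation}
In particular, if $\sigma_2(A)>0$, then $T(A)$ is definite and its eigenvalues have modulus at least $\sigma_2(A)/|\tr A|$.

\subsection{Linearized curvature}

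For a field $h$ of symmetric matrices, define
\[
(\cL h)_{ij}=(\cR h)\delta_{ij}-\tfrac12\big(\partial_i(\Div h)_j+\partial_j(\Div h)_i-\Delta h_{ij}-\partial_i\partial_j\tr h\big).
\]
Up to sign this is the linearized Einstein tensor. Direct differentiation shows that, for smooth $z$,
\begin{equation}\label{eq:gauss}
\cL(\nabla z\otimes\nabla z)=S(D^2z);
\end{equation}
compare the formulation of the Monge--Amp\`ere system in \cite{Lew}.

We use the unitary Fourier transform on $\R^n$ or on a flat torus. In the latter case, $\int d\xi$ denotes the sum over the non-zero frequencies. Taking $\nu$ as the first basis vector, one checks that
\[
\widehat{\cR h}=\tfrac12|\xi|^2\tr\hat h',\qquad \widehat{\cL h}=\tfrac12|\xi|^2\big((\tr\hat h')\Pi-\hat h'\big).
\]
Hence $\cL$ is formally self-adjoint, and
\begin{equation}\label{eq:B}
B(h):=-\int\cL h:h=P(h)^2-b\,Q(h)^2,
\end{equation}
where the semi-norms $P$ and $Q$ are given by
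\[
P(h)^2=\frac12\int|\xi|^2|\hat h^\circ|^2d\xi,\qquad Q(h)^2=\frac12\int|\xi|^2|\tr\hat h'|^2d\xi.
\]
This is the classical splitting of the second variation of total scalar curvature, see \cite[Chapter 4]{Bes}. Both $P$ and $Q$ are bounded by a multiple of the $H^1$ norm, and
\begin{equation}\label{eq:PQ}
\|\cL h\|_{H^{-1}}\le C\big(P(h)+Q(h)\big),\qquad Q(h)\le C\big(\|\cR h\|_{H^{-1}}+\|h\|_{L^2}\big).
\end{equation}
On the torus, the term $\|h\|_{L^2}$ can be omitted.

\subsection{Mollification}

Let $w\in C^4$ be a classical solution and $u$ a very weak solution of \eqref{eq:main}. By polarization of \eqref{eq:weak}, the difference $z=u-w$ satisfies
\begin{equation}\label{eq:diff}
\cR(\nabla z\otimes\nabla z)+\Div(\Theta\nabla z)=0,\qquad\Theta:=T(D^2w).
\end{equation}
We denote by a subscript $t$ the convolution with a standard mollifier at scale $t$, and set
\begin{equation}\label{eq:E}
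E_t:=\sigma_2(D^2z_t)+\Theta:D^2z_t=\cR\big(\nabla z_t\otimes\nabla z_t-2z_tD^2w\big).
\end{equation}
The second equality holds because $\cR h=-\frac12\Div\Div T(h)$ and $\Div\Theta=0$.

\begin{lemma}\label{lem:moll}
Let $z\in C^{1,\alpha}_{loc}(\Omega)$ satisfy \eqref{eq:diff}, where $\Omega$ is an open set or a torus. Let $\theta\in C_c^\infty(\Omega)$, and let $\Phi\in C^1(\Omega\times\R\times\R^n)$ vanish for $x$ outside a compact subset of $\Omega$. Then, as $t\to0$,
\[
\|\theta E_t\|_{H^{-1}}\to0\qquad\text{and}\qquad\int E_t\,\Phi(x,z_t,\nabla z_t)\to0.
\]
\end{lemma}

\begin{proof}
Subtracting the mollification of \eqref{eq:diff}, we get
\[
E_t=\cR\big(\nabla z_t\otimes\nabla z_t-(\nabla z\otimes\nabla z)_t\big)+\Div\big(\Theta\nabla z_t-(\Theta\nabla z)_t\big).
\]
On compact sets, the argument of $\cR$ is $O(t^{2\alpha-1})$ in $C^1$ by the commutator estimate \cite[Lemma 1]{CDS}, and the argument of $\Div$ is $O(t)$. Thus $E_t$ is the divergence of a field of size $O(t^{2\alpha-1})$, which gives the first claim. Since $D^2z_t=O(t^{\alpha-1})$, an integration by parts bounds the integral by $O(t^{3\alpha-2})$.
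\end{proof}

\section{Integral identities}

In this section $z$ is a smooth function, and we abbreviate
\[
Z=D^2z,\quad p=|\nabla z|^2,\quad\sigma=\sigma_2(Z),\quad T=T(Z),\quad N=N(Z),\quad S=S(Z).
\]
We will repeatedly use $\Div T=0$, $\nabla p=2Z\nabla z$ and $\Div(T\nabla z)=2\sigma$.

Let $\chi\in C_c^4$ and let $G\in C_c^2$ be a field of symmetric matrices. We write $X\equiv Y$ if $X-Y$ is a finite sum of integrals of monomials of degree $3$ or $4$ in $(z,\nabla z)$, with compactly supported coefficients bounded in terms of $\|\chi\|_{C^4}$ and $\|G\|_{C^2}$. Denoting partial derivatives by indices, we have
\[
2z_iz_{kl}=\partial_k(z_iz_l)+\partial_l(z_iz_k)-\partial_i(z_kz_l).
\]
Therefore, for a compactly supported coefficient $c$ with controlled $C^1$ norm,
\begin{equation}\label{eq:reduce}
\int c\,z\,z_iz_{kl}\equiv0,\qquad\int c\,z^2z_iz_{kl}\equiv0.
\end{equation}

\begin{lemma}\label{lem:identities}
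We have
\begin{align}
\int z\,S:G&\equiv\int z\,\sigma\tr G+\frac32\int p\,Z:G,\label{eq:cubic}\\
\int\chi\ip{S\nabla z}{\nabla z}&\equiv\int\Big(2\chi p-z\ip{\nabla\chi}{\nabla z}+\frac16z^2\Delta\chi\Big)\sigma-\frac13\int z^2S:D^2\chi.\label{eq:quartic}
\end{align}
On a torus, with $G$ and $\chi$ constant, both relations are equalities.
\end{lemma}

\begin{proof}
For $j\in\{0,1\}$ set $M_j(G)=\int z^jp\,Z:G$. Integration by parts gives
\begin{align*}
\int z^j\ip{Z\nabla z}{G\nabla z}&=\frac12\int z^j\ip{\nabla p}{G\nabla z}\equiv-\frac12M_j(G),\\
\int z^j\Delta z\,\ip{G\nabla z}{\nabla z}&\equiv-2\int z^j\ip{Z\nabla z}{G\nabla z}\equiv M_j(G).
\end{align*}
Subtracting, we obtain the first of the relations
\begin{equation}\label{eq:M}
\int z^j\ip{T\nabla z}{G\nabla z}\equiv\frac32M_j(G),\qquad\int z^{j+1}N:G\equiv-\frac{3(j+1)}2M_j(G).
\end{equation}
The second follows from the first by integrating $\Div(z^{j+1}TG\nabla z)$ and using \eqref{eq:reduce}. For $j=0$ it is equivalent to \eqref{eq:cubic}, and every neglected term contains a derivative of $G$.

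Now let $Y=\nabla\chi$, $H=D^2\chi$ and $\omega=\ip{Y}{\nabla z}$. Integrating $\Div(\chi p\,T\nabla z)$, we get
\begin{equation}\label{eq:F}
\int\chi\ip{S\nabla z}{\nabla z}=2\int\chi p\,\sigma+\frac12F,\qquad F:=\int p\,\ip{TY}{\nabla z}.
\end{equation}
If $\chi$ is constant, then $F=0$ and we are done. In general, $\int p\ip{ZY}{\nabla z}=\frac14\int\ip{\nabla(p^2)}{Y}\equiv0$, so $F\equiv\int\omega p\,\Delta z$. Integrating $\Div(\omega p\nabla z)$ then gives $\int\omega\ip{Z\nabla z}{\nabla z}\equiv-\frac12F$, and therefore
\[
\int\omega\ip{T\nabla z}{\nabla z}\equiv\frac32F.
\]
Next,
\begin{align*}
\Div(z\omega\,T\nabla z)&=\omega\ip{T\nabla z}{\nabla z}+z\ip{N\nabla z}{Y}+z\ip{T\nabla z}{H\nabla z}+2z\omega\sigma,\\
\Div(zp\,TY)&=p\ip{TY}{\nabla z}+2z\ip{N\nabla z}{Y}+zp\,(\Delta z\,\Delta\chi-Z:H).
\end{align*}
We integrate twice the first line minus the second. By \eqref{eq:M},
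\begin{align*}
2F&\equiv-4\int z\omega\sigma-4M_1(H)+M_1(\Delta\chi\,I)\\
&\equiv-4\int z\omega\sigma+\frac43\int z^2N:H-\frac23\int z^2\sigma\Delta\chi.
\end{align*}
Inserting this in \eqref{eq:F} and using $N=\sigma I-S$ proves \eqref{eq:quartic}.
\end{proof}

The next lemma computes the quadratic form which remains after these identities have been applied.

\begin{lemma}\label{lem:symbol}
Let $A$ be a constant symmetric matrix and $U=2A+\frac23T(A)$. For every $\zeta\in H^1$, on $\R^n$ or on a torus,
\[
-\frac43\tr T(A)\int\ip{T(A)\nabla\zeta}{\nabla\zeta}+\frac49B(\zeta T(A))+b\,Q(\zeta U)^2=-\frac43\int q_A(\xi)|\xi|^2|\hat\zeta|^2d\xi,
\]
where
\[
q_A(\xi)=\sigma_2(A)+|\Pi A\nu|^2+\frac13|A^\circ|^2+\frac{(\tr A')^2}{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\tau=\tr A'$ and $s=\tr T(A)'=(n-1)\tr A-\tau$. Then $\tr T(A)=\tau+s$, $T(A)^\circ=-A^\circ$ and $\tr U'=2\tau+\frac23s$. On the left-hand side, the coefficient of $|\xi|^2|\hat\zeta|^2$ is thus
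\[
-\frac43\tau(\tau+s)+\frac29\big(|A^\circ|^2-bs^2\big)+\frac b2\Big(2\tau+\frac23s\Big)^2=\frac29|A^\circ|^2+\frac23b\tau^2-\frac43\tau\tr A.
\]
By \eqref{eq:block}, this equals $-\frac43q_A(\xi)$.
\end{proof}

\section{Proof of Theorem \ref{main:torus}}

We begin with the periodic case, in which the cancellation can be seen without cut-off functions.

\begin{proof}[Proof of Theorem \ref{main:torus}]
\noindent{\bfseries Step 1.} Averaging the equation over the torus gives $\kappa=\sigma_2(A)$. Hence $z$ satisfies \eqref{eq:diff} with $\Theta=T(A)$. Set
\[
k_t=\nabla z_t\otimes\nabla z_t+\tfrac23z_t\Theta.
\]
We apply the notations of the previous section to $z_t$. By \eqref{eq:gauss} and Lemma \ref{lem:identities},
\begin{align*}
B(k_t)&=-\int\ip{S\nabla z_t}{\nabla z_t}-\frac43\int z_t\,S:\Theta+\frac49B(z_t\Theta)\\
&=-2\int p\,(\sigma+\Theta:Z)-\frac43\tr\Theta\int z_t\sigma+\frac49B(z_t\Theta)\\
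&=-\int\Big(2p+\frac43z_t\tr\Theta\Big)E_t-\frac43\tr\Theta\int\ip{\Theta\nabla z_t}{\nabla z_t}+\frac49B(z_t\Theta).
\end{align*}
The integral containing $E_t$ tends to zero by Lemma \ref{lem:moll}. Moreover, $\cR(k_t-z_tU)=E_t$ by \eqref{eq:E}, so $Q(k_t-z_tU)\to0$ by \eqref{eq:PQ}. From \eqref{eq:B} and Lemma \ref{lem:symbol} we deduce
\begin{equation}\label{eq:torus}
P(k_t)^2+\frac43\int q_A(\xi)|\xi|^2|\hat z_t|^2d\xi\longrightarrow0.
\end{equation}
Since $\sigma_2(A)\ge0$, we have $q_A\ge0$, and $q_A(\xi)=0$ only if $A$ is a multiple of $\xi\otimes\xi$. Hence $\hat z(\xi)=0$ for all other $\xi\neq0$. This proves the theorem if $A\ne0$.

\medskip
\noindent{\bfseries Step 2.} Let $A=0$ and $h=\nabla z\otimes\nabla z$. Now both $P(k_t)$ and $Q(k_t)$ tend to zero, so $\hat h'(\xi)=0$ for every $\xi\ne0$. In any orthonormal coordinates, the Fourier coefficients of
\[
\partial_1^2h_{22}+\partial_2^2h_{11}-2\partial_1\partial_2h_{12}
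\]
are $-\ip{\hat h\eta}{\eta}$ with $\eta=\xi_1e_2-\xi_2e_1\in\xi^\perp$, so this distribution vanishes. As $h$ is continuous, the restriction $\varphi$ of $z$ to any affine $2$-plane is a bounded function satisfying the hypothesis of Theorem \ref{thm:LP}.

We claim that all values of $\nabla\varphi$ lie on one line through the origin. Let $\Sigma$ be the closed set of points near which $\varphi$ is not affine; we may assume that it is not empty. On each component of the complement of $\Sigma$ the gradient is constant, so every value of $\nabla\varphi$ is attained on $\Sigma$. Consider the lines through the points of $\Sigma$ given by Theorem \ref{thm:LP}. If two of them were not parallel, each of the others would meet one of these two. Then $\nabla\varphi$ would be constant and $\Sigma$ would be empty. So the lines have a common direction $e$. Along each of them $\partial_e\varphi$ is constant, hence zero because $\varphi$ is bounded. This proves the claim.

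Suppose finally that $\nabla z(x)$ and $\nabla z(y)$ are linearly independent. Moving $y$ slightly, we can assume $\ip{\nabla z(x)}{y-x}\ne0$. There is then a $2$-plane through $x$ and $y$ on which the projections of the two gradients are still independent, in contradiction with the claim. Hence all values of $\nabla z$ are multiples of one unit vector $\nu$.
\end{proof}

\section{Proof of Theorem \ref{main:local}}

\subsection{A Caccioppoli inequality}

The following estimate is the local counterpart of \eqref{eq:torus}. Its constant does not depend on the H\"older semi-norm of $\nabla z$.

\begin{proposition}\label{prop:cacc}
Let $\Lambda\ge1$, $0<\delta\le1$, and let $A$ be a symmetric matrix with $|A|\le\Lambda$ and $\sigma_2(A)\ge1/\Lambda$. Let $w\in C^4(\overline{B_2})$ satisfy $\|D^2w-A\|_{C^2}\le\delta$, and let $z\in C^{1,\alpha}(\overline{B_2})$ be a solution of \eqref{eq:diff} with $|\nabla z|\le\delta$. Then
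\[
\|\nabla z\|^2_{L^2(B_1)}\le C\delta\|\nabla z\|_{L^2(B_2)}^2+C\|z\|_{L^2(B_2)}\|\nabla z\|_{L^2(B_2)},
\]
where $C$ depends only on $n$ and $\Lambda$.
\end{proposition}

\begin{proof}
Subtracting its mean from $z$ does not increase $\|z\|_{L^2(B_2)}$, so we assume that the mean is zero. Put
\[
e=\|\nabla z\|_{L^2(B_2)},\qquad d=\|z\|_{L^2(B_2)},\qquad\cE=\delta e^2+de.
\]
Then $|z|\le C\delta$ and $d\le Ce$. Fix $\psi\in C_c^\infty(B_{3/2})$ with $\psi=1$ on $B_1$, and let $\theta=\psi^2$, $\chi=\psi^4$.

All computations below are made for $z_t$, and we drop the index $t$. We write $X\approx Y$ if $|X-Y|\le C\cE+o(1)$ as $t\to0$. Note that $X\equiv Y$ implies $X\approx Y$. Set
\[
k=\nabla z\otimes\nabla z+\tfrac23z\Theta,\qquad\zeta=\theta z,\qquad J=\frac13\int z^2S:D^2\chi.
\]

\noindent{\bfseries Step 1.} Since $\cL$ is formally self-adjoint, every field $h$ of class $C^2$ satisfies
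\[
B(\theta h)=-\int\chi\,\cL h:h+\frac12\int[[\cL,\theta],\theta]h:h,
\]
and the double commutator has order zero. We use this for $h=k$ and $h=z\Theta$, whose squared $L^2$ norms on $B_{3/2}$ are at most $C\cE$. The operator $[\cL,\chi]$ has order one, so by \eqref{eq:gauss},
\[
\int\chi\,\cL(z\Theta):(\nabla z\otimes\nabla z)\approx\int\cL(\chi z\Theta):(\nabla z\otimes\nabla z)=\int\chi z\,S:\Theta.
\]
It follows that
\[
B(\theta k)\approx-\int\chi\ip{S\nabla z}{\nabla z}-\frac43\int\chi z\,S:\Theta+\frac49B(\zeta\Theta).
\]

\noindent{\bfseries Step 2.} Lemma \ref{lem:identities} with $G=\chi\Theta$ turns this into
\[
B(\theta k)\approx-2\int\chi p\,(\sigma+\Theta:Z)-\int\phi\,\sigma+J+\frac49B(\zeta\Theta),
\]
where
\[
\phi=\frac43\chi z\tr\Theta-z\ip{\nabla\chi}{\nabla z}+\frac16z^2\Delta\chi.
\]
We substitute $\sigma=E-\Theta:Z$. The terms containing $E$ are $o(1)$ by Lemma \ref{lem:moll}, so of the first two integrals only $\int\phi\,\Theta:Z$ remains. In it, the contribution of the second summand of $\phi$ is negligible by \eqref{eq:reduce}. For the other two summands we write $\Theta:Z=\Div(\Theta\nabla z)$ and integrate by parts. This gives
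\[
\int\phi\,\Theta:Z\approx-\frac43\int\chi\tr\Theta\,\ip{\Theta\nabla z}{\nabla z}.
\]
Here we may replace $\theta\nabla z$ by $\nabla\zeta$, with an error of at most $Cde$. Here and in $B(\zeta\Theta)$ we may also replace $\Theta$ by $T(A)$, with an error of at most $C\delta e^2$. Thus
\begin{equation}\label{eq:Bloc}
B(\theta k)\approx J-\frac43\tr T(A)\int\ip{T(A)\nabla\zeta}{\nabla\zeta}+\frac49B(\zeta T(A)).
\end{equation}

\noindent{\bfseries Step 3.} Let $h=\nabla z\otimes\nabla z-2zD^2w$. Its $L^2$ norm on $B_{3/2}$ is at most $C(\delta e+d)$, and $\cR(\theta h)=\theta E+[\cR,\theta]h$ by \eqref{eq:E}. From \eqref{eq:PQ} and Lemma \ref{lem:moll} we get
\[
Q(\theta h)\le C(\delta e+d)+o(1).
\]
With $U$ as in Lemma \ref{lem:symbol}, the field $\theta k-\theta h-\zeta U$ has $H^1$ norm at most $C\delta e$. Since $Q(\zeta U)\le Ce$, we conclude that
\begin{equation}\label{eq:Qloc}
Q(\theta k)^2\approx Q(\zeta U)^2,\qquad Q(\theta k)\le Ce+o(1).
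\end{equation}
Combining \eqref{eq:B}, \eqref{eq:Bloc}, \eqref{eq:Qloc} and Lemma \ref{lem:symbol}, we arrive at
\begin{equation}\label{eq:almost}
P(\theta k)^2+\frac43\int q_A(\xi)|\xi|^2|\hat\zeta|^2d\xi\approx J.
\end{equation}

\noindent{\bfseries Step 4.} It remains to absorb $J$. We have $D^2\chi=\theta G_1$ with $G_1=4\psi D^2\psi+12\nabla\psi\otimes\nabla\psi$, and $\|z^2G_1\|_{H^1}\le C\delta e$. By \eqref{eq:gauss},
\[
\theta S=\cL(\theta k)-[\cL,\theta]k-\tfrac23\theta\,\cL(z\Theta).
\]
In view of \eqref{eq:PQ} and \eqref{eq:Qloc}, this field has $H^{-1}$ norm at most $C(P(\theta k)+e)+o(1)$. Therefore
\[
|J|\le C\delta e\,\big(P(\theta k)+e\big)+o(1)\le P(\theta k)^2+C\cE+o(1).
\]
As $q_A\ge1/\Lambda$, relation \eqref{eq:almost} gives $\|\nabla\zeta\|_{L^2}^2\le C\cE+o(1)$. The claim follows as $t\to0$.
\end{proof}

\subsection{Approximation by classical solutions}

From now on $u,v,f$ and $\Lambda$ are as in Theorem \ref{main:local}, and constants depend only on $n$ and $\Lambda$. We fix such a constant $\Lambda'$ with $\Lambda'\ge\|D^2v\|_{C^{2,1/2}}+1$. For the linear elliptic estimates used below, see \cite[Chapters 6 and 8]{GT}.

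\begin{lemma}\label{lem:step}
There are constants $\eta\in(0,\frac18]$, $m\ge1$ and $C$ with the following property. Let $\frac34\le R\le1$, and let $w\in C^{4,1/2}(\overline{B_R})$ solve \eqref{eq:main}, with $\|D^2w\|_{C^{2,1/2}}\le\Lambda'$. Set
\[
\delta=\|\nabla(u-w)\|_{L^\infty(B_R)},\qquad e=\|\nabla(u-w)\|_{L^2(B_R)}.
\]
If $0<\rho\le\eta$, $\delta\le\eta\rho$ and $e\le\rho^{2m+2}$, then there is a solution $\tilde w\in C^{4,1/2}(\overline{B_{R-2\rho}})$ of \eqref{eq:main} such that
\[
\|\nabla(\tilde w-w)\|_{C^{3,1/2}(B_{R-2\rho})}\le Ce^{1/2},\qquad\|\nabla(u-\tilde w)\|_{L^2(B_{R-2\rho})}\le\frac e2.
\]
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $\eta$. Adding a constant to $w$, we assume that $z=u-w$ has mean zero on $B_R$. By \eqref{eq:block}, the operator $L\varphi=\Theta:D^2\varphi=\Div(\Theta\nabla\varphi)$ is uniformly elliptic up to sign. Its coefficients are smooth in the interior, because $f$ is smooth.

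\medskip
\noindent{\bfseries Step 1.} Equation \eqref{eq:diff} states that
\[
\int z\,L\varphi=\frac12\int\ip{T(D^2\varphi)\nabla z}{\nabla z}\qquad\text{for all }\varphi\in C_c^\infty(B_R).
\]
The right-hand side is bounded by $C\delta e\|\varphi\|_{H^2}$, and $L$ is an isomorphism from $H^2\cap H_0^1(B_R)$ onto $L^2(B_R)$. By duality there is a function $z^*$ satisfying the same identity in place of $z$ on the left, with
\[
\|z^*\|_{L^2(B_R)}\le C\delta e\le C\eta\rho e.
\]
Then $y=z-z^*$ solves $Ly=0$ in the sense of distributions, so it is smooth in $B_R$, and $\|y\|_{L^2(B_R)}\le Ce$. By the interior Schauder estimates there is $m=m(n)\ge1$ such that
\begin{equation}\label{eq:y}
\|y\|_{C^{4,1/2}(B_{R-\rho})}\le C\rho^{-m}e\le C\min\{\rho^2,e^{1/2}\}.
\end{equation}

We also need a better bound for $\nabla y$ in $L^2$. Let $D$ be a ball of radius $\rho/2$ centered in $B_{R-\rho}$, and let $c$ be the mean of $z$ on the doubled ball $2D$. The energy estimate for $L$ and the Poincar\'e inequality give
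\[
\|\nabla y\|_{L^2(D)}\le C\rho^{-1}\|y-c\|_{L^2(2D)}\le C\|\nabla z\|_{L^2(2D)}+C\rho^{-1}\|z^*\|_{L^2(2D)}.
\]
Summing the squares over a covering with bounded overlap, we obtain $\|\nabla y\|_{L^2(B_{R-\rho})}\le Ce$.

\medskip
\noindent{\bfseries Step 2.} If $\eta$ is small, then by \eqref{eq:y}, the global Schauder estimates and the contraction principle, the problem
\[
Ly^*=-\sigma_2\big(D^2(y+y^*)\big)\ \text{ in }B_{R-\rho},\qquad y^*=0\ \text{ on }\partial B_{R-\rho},
\]
has a solution with $\|y^*\|_{C^{4,1/2}}\le C\rho^{-2m}e^2\le C\rho^2e$. The function $\tilde w=w+y+y^*$ solves \eqref{eq:main} and satisfies the first estimate of the lemma. For $\tilde z=u-\tilde w=z^*-y^*$ we have, on $B_{R-\rho}$,
\begin{equation}\label{eq:ztilde}
\|\tilde z\|_{L^2}\le C\eta\rho e,\qquad\|\nabla\tilde z\|_{L^2}\le Ce,\qquad\|\nabla\tilde z\|_{L^\infty}\le C\eta\rho.
\end{equation}

\noindent{\bfseries Step 3.} Let $x_0\in B_{R-2\rho}$ and $r=\rho/2$. For small $\eta$, the functions $r^{-2}\tilde w(x_0+r\,\cdot)$ and $r^{-2}\tilde z(x_0+r\,\cdot)$ satisfy the hypotheses of Proposition \ref{prop:cacc}, with $A=D^2\tilde w(x_0)$, a larger $\Lambda$, and $C\eta$ in place of $\delta$. We scale back and sum over a covering of $B_{R-2\rho}$ with bounded overlap. By the Cauchy--Schwarz inequality and \eqref{eq:ztilde},
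\[
\|\nabla\tilde z\|^2_{L^2(B_{R-2\rho})}\le C\eta\|\nabla\tilde z\|^2_{L^2(B_{R-\rho})}+\frac C\rho\|\tilde z\|_{L^2(B_{R-\rho})}\|\nabla\tilde z\|_{L^2(B_{R-\rho})}\le C\eta e^2.
\]
It suffices to choose $\eta$ with $C\eta\le1/4$.
\end{proof}

We can now iterate this construction.

\begin{proof}[Proof of Theorem \ref{main:local}]
Let $M=2+[\nabla u]_\alpha$, $w_0=v$ and $R_0=1$. Given $w_j$ on $B_{R_j}$, let $\delta_j$ and $e_j$ be the quantities defined in Lemma \ref{lem:step}, and put
\[
\rho_j=\delta_j/\eta+e_j^{1/(2m+2)},\qquad R_{j+1}=R_j-2\rho_j.
\]
Let $w_{j+1}$ be the solution provided by the lemma for $\rho=\rho_j$; if $\rho_j=0$, let $w_{j+1}=w_j$. We have to show that, for small $\varepsilon$, the remaining hypotheses of the lemma hold at every stage.

Assume that $w_0,\dots,w_i$ have been constructed. For $j\le i$ we have $e_j\le C2^{-j}\delta_0$, and hence
\[
\|\nabla(w_j-v)\|_{C^{3,1/2}(B_{R_j})}\le C\delta_0^{1/2}.
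\]
For small $\varepsilon$ this gives $\|D^2w_j\|_{C^{2,1/2}}\le\Lambda'$, as well as $\delta_j\le C\delta_0^{1/2}$ and $[\nabla(u-w_j)]_\alpha\le CM$. Comparing $\nabla(u-w_j)$ with its means over balls of radius $r\le1$, intersected with $B_{R_j}$, we also get
\[
\delta_j\le C\big(Mr^\alpha+r^{-n/2}e_j\big).
\]
The choice $r=2^{-j/n}$ yields $\delta_j\le CM2^{-j/(2n)}$. Consequently
\begin{align*}
\sum_{j\le i}\rho_j&\le C\sum_{j\ge0}\min\big\{\delta_0^{1/2},M2^{-j/(2n)}\big\}+C\delta_0^{1/(2m+2)}\\
&\le C\delta_0^{1/2}\big(\log M+|\log\delta_0|\big)+C\delta_0^{1/(2m+2)}.
\end{align*}
Since $\delta_0\le\varepsilon/\log^2M$, the right-hand side is at most $\eta$ if $\varepsilon$ is small, independently of $i$ and $M$. Thus $\rho_i\le\eta$ and $R_{i+1}\ge3/4$, and the construction continues.

The gradients $\nabla w_j$ form a Cauchy sequence in $C^{3,1/2}(\overline{B_{3/4}})$ and converge to $\nabla u$ in $L^2(B_{3/4})$. So $u$ is a classical solution in $B_{3/4}$. The equation is elliptic at $u$ by \eqref{eq:block}, hence $u$ is smooth there. By continuity, $D^2u$ stays in one component of $\{\sigma_2>0\}$.
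\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
For small $r>0$, the function
\[
u^r(x)=r^{-2}\big(u(x_0+rx)-u(x_0)-r\ip{\nabla u(x_0)}{x}\big)
\]
is a very weak solution in $B_1$ with right-hand side $f^r=f(x_0+r\,\cdot)$. It satisfies $|\nabla u^r(x)-Ax|\le Cr^\gamma$ and $[\nabla u^r]_\alpha\le Cr^{\alpha-1}$. Letting $r\to0$ in the equation gives $\sigma_2(A)=f(x_0)>0$. By the contraction principle, the problem
\[
T(A):D^2\varphi=f^r-f(x_0)-\sigma_2(D^2\varphi)\ \text{ in }B_2,\qquad\varphi=0\ \text{ on }\partial B_2,
\]
has a solution with $\|\varphi\|_{C^{5,1/2}}\le Cr$. Then $v^r=\frac12\ip{Ax}{x}+\varphi$ is a smooth solution with right-hand side $f^r$, and $|\nabla u^r-\nabla v^r|\le C(r^\gamma+r)$ on $B_1$. As $(r^\gamma+r)\log^2(1/r)\to0$, Theorem \ref{main:local} applies for small $r$, with $\Lambda$ independent of $r$.
\end{proof}

\section{Proof of Theorem \ref{main:sphere}}\label{sec:sphere}

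\subsection{Preliminary considerations}

In this section, integrals are taken with respect to the uniform probability measure on $\sph$, and $\Var$ denotes the variance. For a function $u$ we set
\[
A=\nabla^2u+ug,\qquad h_u=du\otimes du-u^2g,\qquad\varrho=|\nabla u|^2+u^2.
\]
Let $\cR$ and $\cL$ now denote the linearizations at $g$ of $\frac12\mathrm{Scal}$ and of
\[
\tfrac12\big(\mathrm{Scal}-(n-1)(n-2)\big)g-\mathrm{Ric},
\]
respectively. In particular,
\[
\cR h=\tfrac12\big(\Div\Div h-\Delta\tr h-(n-1)\tr h\big).
\]
If $u$ is smooth, the hypersurface $x\mapsto(\cos(su)x,\sin(su))$ of $\mathrm{S}^{n+1}$ has metric $g+s^2h_u+O(s^4)$ and second fundamental form $\pm sA+O(s^3)$ as $s\to0$. The Gauss equation therefore gives
\[
\cR h_u=\sigma_2(A),\qquad\cL h_u=S(A).
\]
A very weak solution is a Lipschitz function with $\cR h_u=\kappa$ in the sense of distributions. Adding a linear function to $u$ does not change $\cR h_u$; this is clear for smooth $u$ and follows in general by approximation.

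\begin{lemma}\label{lem:sphere}
Let $u$ be as in Theorem \ref{main:sphere}, and set $a_0=\int u^2$, $a_1=\int|\nabla u|^2$ and $K=2\kappa/(n-1)$. Then
\begin{equation}\label{eq:sphere}
\Var\varrho+\frac{n+1}2\Big(\int|\nabla(u^2)|^2-2(n+1)\Var(u^2)\Big)+\frac{2(n+3)}nKa_1\le0.
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\bfseries Step 1.} Let first $u$ be an arbitrary smooth function, and write $\sigma=\sigma_2(A)$, $T=T(A)$. We have $\Div T=0$, $\nabla\varrho=2A\nabla u$ and $\Div(T\nabla u)=2\sigma-(n-1)u\tr A$. Integrating $\Div(\varrho\,T\nabla u)$ and $\Div(u^2T\nabla u)$, we get
\begin{align*}
\int\ip{N(A)\nabla u}{\nabla u}&=-\int\varrho\,\sigma+\frac{n-1}2\int\varrho\,u\tr A,\\
0&=2\int\varrho\,u\tr A-\int u\ip{\nabla\varrho}{\nabla u}+2\int u^2\sigma-(n+1)\int u^3\tr A.
\end{align*}
In the second line we integrate the second and the last term by parts, using $\tr A=\Delta u+nu$. This leads to
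\[
3\int\varrho\,u\tr A=-2\int u^2\sigma-W,\qquad W:=\int\Big(|\nabla u|^4+2(n+2)u^2|\nabla u|^2-n(n+2)u^4\Big).
\]
Since $\tr S(A)=(n-2)\sigma$, it follows that
\begin{equation}\label{eq:Bsphere}
-\int\cL h_u:h_u=-\int\Big(2|\nabla u|^2+\frac{n+2}3u^2-(n-2)u^2\Big)\sigma-\frac{n-1}6W.
\end{equation}

\noindent{\bfseries Step 2.} We recall some facts from \cite[Sections 1.K and 4.G]{Bes}. The operator $\cL$ is formally self-adjoint, vanishes on Lie derivatives of $g$, and satisfies $\tr\cL=(n-2)\cR$. Every smooth symmetric $2$-tensor is the sum of a Lie derivative of $g$, a multiple $\varphi g$, and a trace free and divergence free tensor $k$. For the last summand, $\cR k=0$ and $\cL k=-\frac12(\nabla^*\nabla+2)k$.

Applied to $h_u$, these facts give
\[
-\int\cL h_u:h_u\ge-(n-2)\int\varphi\,\sigma,\qquad\sigma=\cR(\varphi g)=-\frac{n-1}2(\Delta\varphi+n\varphi).
\]
Expanding in spherical harmonics, with $\bar\sigma=\int\sigma$, we obtain
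\begin{equation}\label{eq:lower}
-\int\cL h_u:h_u\ge\frac{2(n-2)}{n(n-1)}\bar\sigma^2-C\|\sigma-\bar\sigma\|_{H^{-1}}^2.
\end{equation}

\noindent{\bfseries Step 3.} Now let $u$ be the given solution. Let $u_t=\int u\circ\gamma\,d\mu_t(\gamma)$, where $\mu_t$ is a standard mollifier on $\mathrm{SO}(n+1)$ at scale $t$, and mollify tensors by pull-back in the same way. As $h_u$ is quadratic in $u$,
\[
h_{u_t}-(h_u)_t=-\frac12\iint h_{u\circ\gamma-u\circ\gamma'}\,d\mu_t(\gamma)\,d\mu_t(\gamma').
\]
This tensor is $O(t^{2\alpha})$. Its Lie derivatives along Killing fields can be moved onto the densities, so it is $O(t^{2\alpha-1})$ in $C^1$. Since $\cR$ commutes with rotations, applying $\cR$ to it gives $\cR h_{u_t}-\kappa$. As in Lemma \ref{lem:moll}, this function tends to zero in $H^{-1}$, and so do its integrals against $|\nabla u_t|^2$ and $u_t^2$.

We can thus pass to the limit in \eqref{eq:Bsphere} and \eqref{eq:lower}. Integration of the equation gives $K=na_0-a_1$, so the lower bound tends to $(n-2)\kappa(a_0-a_1/n)$. After rearranging, we find
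\[
W\le-(n+2)K\Big(\frac3na_1+a_0\Big).
\]
On the other hand, by direct expansion, the first two terms of \eqref{eq:sphere} add up to
\[
W-a_1^2-2a_0a_1+n(n+2)a_0^2=W+K\big(a_1+(n+2)a_0\big).
\]
The last two relations imply \eqref{eq:sphere}.
\end{proof}

\subsection{Conclusion of the proof}

The eigenvalue of $-\Delta$ on spherical harmonics of degree $2$ is $2(n+1)$. Hence the only negative contribution to the left-hand side of \eqref{eq:sphere} comes from the component of degree $1$ of $u^2$. We deal with it by adding a linear function to $u$.

\begin{proof}[Proof of Theorem \ref{main:sphere}]
Let $\tilde u$ be the $1$-homogeneous extension of $u$ to $\R^{n+1}$, so that $\varrho=|\nabla\tilde u|^2$ on $\sph$. If $u$ is replaced by $u+\ip{c}{\cdot}$, the vector $\int u^2x$ changes by $2Xc$, where $X=\int u\,x\otimes x$.

Assume first that $Xc=0$ for some $c\ne0$. Applying \eqref{eq:sphere} to $u+s\ip{c}{\cdot}$, we see that $\Var(\varrho+2s\ip{\nabla\tilde u}{c})$ is bounded for $s\in\R$. Hence $\ip{\nabla\tilde u}{c}$ is constant, and after subtracting a linear function it is zero. Then $\tilde u$ is invariant under translations in direction $c$. In particular $\tilde u(c)=0$, and
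\[
\tilde u(x)=s^{-1}\tilde u(c+sx)\longrightarrow\ip{\nabla\tilde u(c)}{x}\quad\text{as }s\to0^+.
\]
So $u$ is linear.

If $X$ is invertible, we may add a linear function so that $\int u^2x=0$. All three terms in \eqref{eq:sphere} are then non-negative, and so they vanish. Thus $\varrho$ is constant and $u^2$ contains only harmonics of degree $0$ and $2$. This means that $\tilde u^2=\ip{Hx}{x}$ for a positive semi-definite matrix $H$. If $H$ is definite, the constancy of $\varrho=|Hx|^2/\ip{Hx}{x}$ forces $H$ to be a multiple of the identity, and $u$ is constant. Otherwise, choose $c\ne0$ in the kernel of $H$. Differentiability at $c$ gives $\ip{Hx}{x}=\ip{\nabla\tilde u(c)}{x}^2$ for all $x$. Hence $|u|$ is the modulus of a linear function, and since $u$ is of class $C^1$, it is linear.
\end{proof}

\end{document}
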